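\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LSF}{\Lambda_{\mathrm{SF}}^{\mathrm{all}}}
\newcommand{\LUSP}{\Lambda_{\mathrm{usp}}}
\newcommand{\LSUP}{\Lambda_{\mathrm{usup}}}
\newcommand{\StrictS}{\mathcal{SS}}
\newcommand{\sub}{\mathcal S}

\title{The upper semi-Fredholm radius on hereditarily\\ indecomposable spaces: strong integrals and random quotients}
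\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_+$ be the upper semi-Fredholm radius and $\inn$ Schechter's quantity. We prove that no hereditarily indecomposable (H.I.) space $X$, real or complex, admits a bound $d_+\le C\inn$ for all operators defined on $X$. This answers a question of Azzouz in a sharp form: every infinite-dimensional subspace contains a subspace $M$ for which the identity of $X$ into the norm $\max\{\varepsilon\|x\|,\dist(x,M)\}$ has $\inn=\varepsilon$ and $d_+=1$.

The proof averages over a random $M$. It rests on a second result: strong integrals of strictly singular endomorphisms of a separable H.I. space are strictly singular. We show that this fails for classical spaces. A strongly continuous path of strictly singular operators $\ell_2\to C[0,1]$ can integrate to an isomorphic embedding.

A separate spectral argument shows that the comparison also fails on $L_p(0,1)$ for $1<p<2$, determines its constant on every $C(K)$, and characterizes the $\mathcal L_\infty$ targets on which the lower semi-Fredholm comparison holds.
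\end{abstract}

\section{Introduction}

The upper semi-Fredholm operators form an open subset $\Phi_+(X,Y)$ of $\cL(X,Y)$. The distance from an operator to its complement,
\[
 d_+(T)=\dist\bigl(T,\cL(X,Y)\setminus\Phi_+(X,Y)\bigr),
\]
is the perturbation radius of Zem\'anek \cite{Zem84}. Can it be estimated from the restrictions of $T$ alone? The natural candidate is Schechter's quantity \cite{Sch72}
\[
 \inn(T)=\inf_{M\in\sub(X)}\|T|_M\|,
\]
where $\sub(X)$ is the family of closed infinite-dimensional subspaces of $X$. One always has $\inn\le d_+$. Gonz\'alez and Martin\'on \cite{GM12} showed that no reverse inequality holds in general, using products of hereditarily indecomposable (H.I.) spaces.

Azzouz \cite{Az26} fixed the domain and introduced
\[
 \LSF(X)=\inf\{C\ge1:\ d_+(T)\le C\inn(T)\text{ for all }Y\text{ and all }T\in\cL(X,Y)\}.
\]
He bounded it by the uniform subprojectivity constant $\LUSP(X)$, proved equality for $\mathcal L_1$-spaces, and asked whether finiteness always forces uniform subprojectivity. The H.I. spaces are the extreme test of this question, since they have no nontrivial decompositions at all. For them he obtained $\LSF(X)=\infty$ under any one of three conditions on the ideal $\StrictS(X)$ of strictly singular endomorphisms: its members are strictly cosingular, it is nilpotent modulo the compact operators, or it is reflexive modulo the compact operators. The general case is \cite[Problem 6.1]{Az26}.

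\begin{problem}\label{prob:HI}
Is $\LSF(X)=\infty$ for every H.I. space $X$?
\end{problem}

Each of the three conditions restricts $\StrictS(X)$, and the definition of an H.I. space offers no evident control of this kind. We show that none is needed. For $M\in\sub(X)$ let $q_M:X\to X/M$ be the quotient map. For $0<\varepsilon\le1$ let $J_{\varepsilon,M}$ be the identity from $X$ to $X$ equipped with the norm
\[
 |x|_{\varepsilon,M}=\max\{\varepsilon\|x\|,\|q_Mx\|\}.
\]

\begin{theoremA}
Let $X$ be a real or complex H.I. space. Every $W\in\sub(X)$ contains an $M\in\sub(X)$ such that
\[
 \|q_M-q_MS\|\ge1\qquad\text{for every }S\in\StrictS(X).
\]
For this $M$ we have $\inn(J_{\varepsilon,M})=\varepsilon$ and $d_+(J_{\varepsilon,M})=1$ whenever $0<\varepsilon\le1$. In particular $\LSF(X)=\infty$.
\end{theoremA}

This is Theorem~\ref{thm:main}. The radius is the exact value found in \cite{Az26} under the cosingularity condition. It follows that $\LSF(X)=\infty$ whenever $\cL(X)/\StrictS(X)$ is finite-dimensional (Corollary~\ref{cor:few}).

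For separable $X$ the subspace $M$ is chosen at random, in such a way that each fixed functional is small on it on average. If the inequality failed with positive probability, the mean $\overline S$ of the offending operators would be lower semi-Fredholm. This is absurd provided that $\overline S$ is again strictly singular. The mean exists only in the strong operator topology, however, and $\StrictS(X)$ is not closed in that topology.

Such integrals arise in the perturbation theory of semigroups \cite{Wei88}. They preserve compactness and weak compactness \cite{Wei88,Voi92,Schl92}; Voigt calls this permanence the strong convex compactness property. See \cite{AKMM26} for recent results, including a spectral radius inequality for commuting families. We know of no earlier work deciding whether strictly singular operators between arbitrary spaces have the property. They do not, but it holds in the case we need.

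\begin{theoremB}
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item On a separable H.I. space, the strong integral of a bounded, strongly measurable family of strictly singular endomorphisms over a probability space is strictly singular.
\item There is a strongly continuous path $(S_t)_{0\le t\le1}$ of strictly singular operators from $\ell_2$ to $C[0,1]$ such that $\int_0^1S_t\,dt$ is an isomorphic embedding.
\end{enumerate}
\end{theoremB}

These are Theorems~\ref{thm:bary} and \ref{thm:counter}. Beanland \cite{Bea11} proved that the strictly singular operators from a separable H.I. space to a separable space form a Borel set. For (i) we show that the quotient map $\cL(X)\to\cL(X)/\StrictS(X)$ is of the first Baire class on bounded sets. We then argue in the spirit of Choquet's barycentric theorem for affine functions of that class \cite{Phe01}. Part (ii) uses the solution of the distortion problem by Odell and Schlumprecht \cite{OS94}.

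The other open cases in \cite{Az26} concern classical spaces, where the lifting hypothesis of that paper is not available. We dispense with it by using superprojective witnesses in place of subprojective ones. Write $a_X(H)$ for the infimum of the norms of the projections on $X$ whose range is an infinite-dimensional subspace of $H$, with $\inf\varnothing=\infty$.

\begin{theoremC}
If $H\in\sub(X)$ is uniformly superprojective with constant $K$, then $a_X(H)\le K\LSF(X)$. Consequently:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\LSF(X)=\LUSP(X)$ for every infinite-dimensional subspace $X$ of a real $L_p(\mu)$, $1\le p<\infty$, and for every $c_0$-saturated space;
\item $\LSF(L_p(0,1))=\infty$ for $1<p<2$;
\item for an infinite compact Hausdorff space $L$, the constant $\LSF(C(L))$ equals $1$ if $L$ is scattered and $\infty$ otherwise.
\end{enumerate}
\end{theoremC}

Parts (ii) and (iii) answer the questions on $L_p$, $p<2$, and on $C[0,1]$ in \cite[Problems 6.2 and 6.3]{Az26}. The dual argument answers the question on $\mathcal L_\infty$ targets in \cite[Problem 6.4]{Az26}; see Theorem~\ref{thm:lower}.

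Section~\ref{sec:approx} contains three short lemmas. Sections~\ref{sec:integrals}, \ref{sec:HI} and \ref{sec:super} prove Theorems B, A and C respectively. Section~\ref{sec:questions} records what is not decided here.

\subsection{Notation and elementary facts}
All spaces are real or complex Banach spaces, $X$ is infinite-dimensional, and subspaces are closed. We write $\Phi_-$ for the lower semi-Fredholm operators, and $\inn_-(T)=\inf_U\|q_UT\|$, where $U$ runs over the infinite-codimensional subspaces of the target. Put $\LUSP(X)=\sup_{M\in\sub(X)}a_X(M)$. By \cite[Propositions 2.3 and 2.6]{Az26},
\begin{equation}\label{eq:known}
 \LSF(X)\le\LUSP(X),\qquad \LSF(H)\le\LSF(X)\ \text{ if $H\in\sub(X)$ is complemented.}
\end{equation}
A space is \emph{uniformly superprojective with constant $K$} if each of its infinite-codimensional subspaces lies in the kernel of a projection of infinite rank and norm at most $K$. The infimum of such $K$ is denoted by $\LSUP$. Dropping the bound gives Whitley's superprojectivity \cite{Whi64}.

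We use the following standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The set $\Phi_+\cup\Phi_-$ is open, and the index is locally constant on it. If $S\in\StrictS(X)$ and $z\ne0$, then $zI-S$ is Fredholm of index zero \cite[Chapter IV]{Kat}. Hence $S$ is not semi-Fredholm, since otherwise it would be Fredholm. Over $\mathbb C$ the spectrum of $S$ is countable. Complexification preserves strict singularity.
\item $T\notin\Phi_+$ if and only if $\inn(T)=0$, and $T\notin\Phi_-$ if and only if $\inn_-(T)=0$ \cite{GM95}.
\item A space is H.I. if no subspace is the topological direct sum of two infinite-dimensional subspaces. An operator defined on an H.I. space $X$ fails to be in $\Phi_+$ exactly when it is strictly singular \cite[Theorem 4.2]{G07}. The algebra $\cL(X)/\StrictS(X)$ is finite-dimensional: it is $\mathbb C$ in the complex case \cite{GoMa93}, and $\mathbb R$, $\mathbb C$ or the quaternions in the real case \cite{Fer97}.
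\end{enumerate}
A family of operators $(T_\omega)$ is \emph{strongly measurable} if $\omega\mapsto T_\omega x$ is Bochner measurable for each $x$. Its \emph{strong integral} is the operator $x\mapsto\int T_\omega x\,d\mu(\omega)$. For separable $X$, the ball $B_r=\{T\in\cL(X):\|T\|\le r\}$ is a Polish space in the strong operator topology, and it always carries that topology below. General results quoted by name can be found in \cite{AK,FHHMZ}.

\section{Approximate projections}\label{sec:approx}

The first lemma is \cite[Proposition 5.3]{Az26} for quotient maps, stated for an arbitrary domain.

\begin{lemma}\label{lem:formula}
For $M\in\sub(X)$ and $0<\varepsilon\le1$ we have $\inn(J_{\varepsilon,M})=\varepsilon$ and
\begin{equation}\label{eq:formula}
 d_+(J_{\varepsilon,M})=\inf\bigl\{\max\{\varepsilon\|E\|,\|q_ME\|\}:\ E\in\cL(X),\ I-E\notin\Phi_+\bigr\}.
\end{equation}
In particular, if $\LSF(X)<C$, there is an $E\in\cL(X)$ with
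\begin{equation}\label{eq:approx}
 \|E\|\le C,\qquad\|q_ME\|\le C\varepsilon,\qquad I-E\notin\Phi_+.
\end{equation}
\end{lemma}
\begin{proof}
We have $|x|_{\varepsilon,M}\ge\varepsilon\|x\|$, with equality on $M$. A perturbation of $J_{\varepsilon,M}$ is an endomorphism $E$ of $X$, and its norm as a map into the renormed space is the maximum in \eqref{eq:formula}. Membership of $\Phi_+$ is unaffected by renorming. Finally, $\LSF(X)<C$ gives $d_+(J_{\varepsilon,M})<C\varepsilon$.
\end{proof}

Thus $E$ almost maps into $M$ and almost fixes an infinite-dimensional subspace. The next two lemmas express these properties in the forms we use.

\begin{lemma}\label{lem:dual}
If $E\in\cL(X)$, $M\in\sub(X)$ and $\|q_ME\|\le\theta$, then
\[
 \|E^*f\|\le(\|E\|+\theta)\,\|f|_M\|+\theta\|f\|\qquad(f\in X^*).
\]
\end{lemma}
\begin{proof}
Given $\|x\|\le1$ and $\delta>0$, choose $m\in M$ with $\|Ex-m\|\le\theta+\delta$. Then $\|m\|\le\|E\|+\theta+\delta$. Write $f(Ex)=f(m)+f(Ex-m)$ and let $\delta\downarrow0$.
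\end{proof}

\begin{lemma}\label{lem:boundary}
If $I-E$ is not Fredholm, there is a real $t\ge1$ with $tI-E\notin\Phi_+\cup\Phi_-$.
\end{lemma}
\begin{proof}
This is the familiar property of boundary points of the essential spectrum. The set of $s\ge1$ for which $sI-E$ is not Fredholm is nonempty and compact; let $t$ be its maximum. If $tI-E$ were semi-Fredholm, it would share the finite index of $sI-E$ for $s$ slightly larger than $t$. It would then be Fredholm.
\end{proof}

\section{Strong integrals of strictly singular operators}\label{sec:integrals}

\subsection{Endomorphisms of H.I. spaces}
In this subsection $X$ is a separable H.I. space, $D=\cL(X)/\StrictS(X)$, and $\pi:\cL(X)\to D$ is the quotient map.

\begin{lemma}\label{lem:Gdelta}
For every compact $K\subset D$, the set $\pi^{-1}(K)$ is a $G_\delta$ in the strong operator topology.
\end{lemma}
\begin{proof}
Since $\dim D<\infty$, the map $\pi$ has a continuous linear right inverse $\sigma$. Choose a sequence $(f_i)$ in $X^*$ separating the points of $X$, and put $X_n=\bigcap_{i\le n}\ker f_i$. The sets
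\[
 G_n=\bigcup_{d\in K}\ \bigcup_{x\in X_n,\ \|x\|=1}\{T:\ \|(T-\sigma d)x\|<1/n\}
\]
are strongly open. We show that their intersection is $\pi^{-1}(K)$.

If $\pi T=d\in K$, then $T-\sigma d$ is strictly singular and so is not bounded below on $X_n$. Thus $T\in G_n$ for all $n$.

Conversely, let $T\in\bigcap_nG_n$, with witnesses $d_n$ and $x_n$. Along a subsequence, $d_n\to d\in K$, and $R=T-\sigma d$ satisfies $Rx_n\to0$. Suppose $R\in\Phi_+$. Its kernel is finite-dimensional, so it meets some $X_m$ only in $0$. Then $R$ is bounded below on $X_m$, although $x_n\in X_m$ for $n\ge m$. Hence $R\notin\Phi_+$. By (F3) it is strictly singular, and $\pi T=d$.
\end{proof}

\begin{theorem}\label{thm:bary}
Let $(\Omega,\mu)$ be a probability space and $(S_\omega)$ a bounded, strongly measurable family in $\StrictS(X)$. Then $\int S_\omega\,d\mu\in\StrictS(X)$.
\end{theorem}
\begin{proof}
Suppose $\|S_\omega\|\le r$ for all $\omega$. The additive set function
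\[
 \nu(A)=\pi\Bigl(\int_AS_\omega\,d\mu\Bigr)
\]
has values in the finite-dimensional space $D$ and satisfies $\|\nu(A)\|\le r\mu(A)$. By the Radon--Nikod\'ym theorem it has a bounded density $g:\Omega\to D$. It suffices to prove that $g=0$ almost everywhere.

If not, there is a closed ball $K\subset D$ with $0\notin K$ such that $\Omega_0=g^{-1}(K)$ has positive measure. For measurable $A\subset\Omega_0$ with $\mu(A)>0$ put
\[
 T_A=\frac1{\mu(A)}\int_AS_\omega\,d\mu .
\]
Then $\pi T_A$ is the mean of $g$ over $A$, so it belongs to $K$. Let $\mathcal C\subset B_r$ be the strongly closed convex hull of the operators $T_A$. It is a nonempty Polish space, and $\mathcal C\cap\pi^{-1}(K)$ is dense in it because $K$ is convex.

We claim that $\mathcal C\cap\StrictS(X)$ is dense as well. The map $\omega\mapsto S_\omega$ is measurable from $\Omega$ into $B_r$. Let $\Omega_1$ be the set of $\omega\in\Omega_0$ for which $S_\omega$ lies in the support of the image of $\mu|_{\Omega_0}$. Since $B_r$ is second countable, $\Omega_0\setminus\Omega_1$ is null. Fix $\omega\in\Omega_1$ and a neighbourhood
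\[
 V=\{T\in B_r:\ \|(T-S_\omega)x_i\|\le\delta,\ 1\le i\le m\}.
\]
The set $A=\{\omega'\in\Omega_0:S_{\omega'}\in V\}$ has positive measure, and $T_A\in V$. Hence $S_\omega\in\mathcal C$.

On the other hand, every $T_A$ lies in the strongly closed convex hull of $\{S_\omega:\omega\in\Omega_1\}$. This follows from the Hahn--Banach theorem, since the strongly continuous functionals $T\mapsto\sum_{i\le m}f_i(Tx_i)$ commute with strong integrals. The finite convex combinations of these $S_\omega$ are therefore dense in $\mathcal C$. They are strictly singular, which proves the claim.

By Lemma~\ref{lem:Gdelta}, the sets $\mathcal C\cap\pi^{-1}(K)$ and $\mathcal C\cap\pi^{-1}(\{0\})$ are disjoint dense $G_\delta$ subsets of $\mathcal C$. This contradicts Baire's theorem.
\end{proof}

\subsection{A counterexample with Hilbert domain}
This subsection is not needed for Theorem A. We work with real scalars; the complex case follows by complexification. Odell and Schlumprecht \cite{OS94} proved that the unit sphere of $\ell_2$ contains sets $A_1,A_2,\dots$ with the following two properties:
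\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item each $A_j$ is at distance zero from the unit sphere of every $W\in\sub(\ell_2)$;
\item $\sup\{|\langle a,a'\rangle|:a\in A_i,\ a'\in A_j,\ n\le i<j\}\to0$ as $n\to\infty$.
\end{enumerate}
Let $K$ be the unit ball of $\ell_2$ with its weak topology, and $P_n$ the projection onto the first $n$ coordinates. For $f\in K$ define
\[
 \rho_j^n(f)=\max_{m\le n}\ \sup_{a\in A_j}|\langle P_mf,a\rangle|,\qquad \rho_j(f)=\sup_n\rho_j^n(f).
\]
Each $\rho_j^n$ is continuous on $K$. The following estimate is a crude form of the Rademacher--Menshov maximal inequality.

\begin{lemma}\label{lem:maximal}
For every $\eta>0$ there is a finite set $I\subset\mathbb N$, $|I|\ge2$, with $|I|^{-1}\sum_{j\in I}\rho_j(f)\le\eta$ for all $f\in K$.
\end{lemma}
\begin{proof}
Fix an integer $L\ge2$. By (b), choose $I$ with $|I|=L^2$ so that $|\langle a,a'\rangle|\le L^{-2}$ whenever $a\in A_i$, $a'\in A_j$ and $i\ne j$ are in $I$. For $j\in I$ take any $a_j\in\pm A_j$ and $m_j\in\mathbb N$. Expanding the square gives $\|\sum_{j\in J}a_j\|^2\le2L^2$ for all $J\subset I$.

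Order $I$ so that the $m_j$ are nondecreasing, and split it into consecutive groups $J_1,\dots,J_L$ of size $L$. Put $n_0=0$, $n_l=\max_{j\in J_l}m_j$ and $\Delta_l=P_{n_l}-P_{n_{l-1}}$. For $v=\sum_{j\in I}P_{m_j}a_j$ we have
\[
 \Delta_lv=\Delta_l\Bigl(\sum_{j\in J_l}P_{m_j}a_j+\sum_{j\in J_{l+1}\cup\dots\cup J_L}a_j\Bigr),\qquad\|\Delta_lv\|\le L+\sqrt2L\le3L.
\]
The vectors $\Delta_lv$ are orthogonal and have sum $v$, so $\|v\|\le3L^{3/2}$. Taking the supremum of $\langle f,v\rangle$ over the $a_j$ and $m_j$ gives $|I|^{-1}\sum_{j\in I}\rho_j(f)\le3L^{-1/2}$.
\end{proof}

\begin{theorem}\label{thm:counter}
There is a strongly continuous family $(S_t)_{0\le t\le1}$ of strictly singular contractions from $\ell_2$ to $C[0,1]$ such that $\|\int_0^1S_tx\,dt\|\ge\frac12\|x\|$ for all $x\in\ell_2$.
\end{theorem}
\begin{proof}
Since $C(K)$ embeds isometrically into $C[0,1]$, we may use it as the target. Let $I_k$ be given by Lemma~\ref{lem:maximal} for $\eta=2^{-2k-3}$. Equip $\Omega=\prod_{k\ge1}I_k$ with the product $\mu$ of the uniform probabilities, and define
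\[
 \phi_n(\omega,f)=\prod_{k\le n}\max\{0,\,1-2^k\rho^n_{\omega_k}(f)\},\qquad
 (S_\omega x)(f)=\sum_{n\ge1}\phi_n(\omega,f)f_nx_n .
\]
The functions $\phi_n$ are continuous on $\Omega\times K$, take values in $[0,1]$, and decrease with $n$. The series converges uniformly on $\Omega\times K$. So $(S_\omega)$ is a strongly continuous family of contractions from $\ell_2$ to $C(K)$.

Fix $\omega$, $k$ and $a\in A_{\omega_k}$. Summation by parts writes each partial sum of $(S_\omega a)(f)$ as a combination of the numbers $\langle P_nf,a\rangle$ for which $\phi_n(\omega,f)>0$. The coefficients are nonnegative and have sum at most one. For such an $n\ge k$ we have $|\langle P_nf,a\rangle|\le\rho^n_{\omega_k}(f)<2^{-k}$. For $n<k$ we have $|\langle P_nf,a\rangle|\le\|P_ka\|$. Hence
\[
 \|S_\omega a\|\le2^{-k}+\|P_ka\|.
\]
Given $W\in\sub(\ell_2)$, property (a) supplies a unit vector $w\in W\cap\ker P_k$ within $2^{-k}$ of some $a\in A_{\omega_k}$. Then $\|S_\omega w\|\le3\cdot2^{-k}$. As $k$ and $W$ were arbitrary, $S_\omega$ is strictly singular.

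Next, for all $n$ and $f$,
\[
 \int(1-\phi_n(\omega,f))\,d\mu\le\sum_k2^k\int\rho_{\omega_k}(f)\,d\mu\le\sum_k2^{-k-3}=\frac18 .
\]
For a unit vector $x$, evaluation at $f=x$ therefore gives $\|\int S_\omega x\,d\mu\|\ge7/8$.

It remains to change the parameter space. Build a Cantor set $\Gamma\subset[0,1]$ as follows. At stage $k$, divide each remaining interval into $|I_k|$ equal closed intervals by removing equal open gaps, of total length $2^{-k-3}$ over the whole stage. The natural homeomorphism $\Omega\to\Gamma$ carries $\frac78\mu$ to Lebesgue measure on $\Gamma$. Transfer the family to $\Gamma$ and extend it affinely across the gaps. The resulting path is strongly continuous and consists of strictly singular contractions. Its integral is bounded below by $\frac{49}{64}-\frac18>\frac12$.
\end{proof}

Regarded on $\ell_2\oplus C[0,1]$, this path also gives a counterexample consisting of endomorphisms.

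\section{The quotient obstruction on every H.I. domain}\label{sec:HI}

\subsection{Random subspaces}

\begin{lemma}\label{lem:random}
Let $(e_j)$ be a normalized weakly null basic sequence in a Banach space $X$, and let $b$ bound the norms of its coefficient functionals. There are finite sets $I_1<I_2<\cdots$ of integers and a Borel probability $\mu$ on $\Omega=\prod_kI_k$ with the following property. If
\[
 M_\omega=\overline{\operatorname{span}}\{e_{\omega_k}:k\ge1\},\qquad F_n=\operatorname{span}\{e_j:j\in I_1\cup\dots\cup I_n\},
\]
then
\begin{equation}\label{eq:random}
 \int\|f|_{M_\omega}\|\,d\mu(\omega)\le b\,2^{-n}\|f\|\qquad(n\ge1,\ f\in F_n^\perp).
\end{equation}
\end{lemma}
\begin{proof}
The functions $f\mapsto|f(e_j)|$ are continuous on the weak-star compact unit ball of $X^*$. They are uniformly bounded and tend to zero pointwise, so they are weakly null in the space of continuous functions on that ball. Mazur's theorem, applied to successive tails, gives finite sets $I_1<I_2<\cdots$ and probabilities $p_k$ on $I_k$ such that
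\[
 \sum_{j\in I_k}p_k(j)|f(e_j)|\le2^{-k}\|f\|\qquad(f\in X^*).
\]
Let $\mu=\bigotimes_kp_k$. The function $\omega\mapsto\|f|_{M_\omega}\|$ is a supremum of locally constant functions, hence Borel. For $f\in F_n^\perp$ it is at most $b\sum_{k>n}|f(e_{\omega_k})|$. Integrating gives \eqref{eq:random}.
\end{proof}

\begin{proposition}\label{prop:separable}
In the setting of Lemma~\ref{lem:random}, suppose that $X$ is separable and H.I. Then for $\mu$-almost every $\omega$,
\[
 \|q_{M_\omega}(I-S)\|\ge1\qquad\text{for all }S\in\StrictS(X).
\]
\end{proposition}
\begin{proof}
For an integer $r\ge2$ put
\[
 R_r=\{(\omega,E)\in\Omega\times B_r:\ I-E\in\StrictS(X),\ \|q_{M_\omega}E\|\le1-1/r\},
\]
and let $A_r$ be the projection of $R_r$ onto $\Omega$. The exceptional set is $\bigcup_rA_r$, so we must show that each $A_r$ is null.

The set $R_r$ is Borel. Its first condition is Borel by Lemma~\ref{lem:Gdelta}. For fixed $x$, the function
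\[
 (\omega,E)\longmapsto\dist(Ex,M_\omega)=\inf_{a\in c_{00}}\Bigl\|Ex-\sum_ka_ke_{\omega_k}\Bigr\|
\]
is upper semicontinuous, and the second condition can be tested on a countable dense set of vectors $x$. Hence $A_r$ is analytic, and so $\mu$-measurable. The Jankov--von Neumann theorem gives a $\mu$-measurable map $\omega\mapsto E_\omega\in B_r$ on $A_r$ with $(\omega,E_\omega)\in R_r$ \cite[Theorems 18.1 and 21.10]{Kec}.

Suppose that $\mu(A_r)>0$, and form the strong integral
\[
 \overline E=\frac1{\mu(A_r)}\int_{A_r}E_\omega\,d\mu,\qquad\overline S=I-\overline E .
\]
By Theorem~\ref{thm:bary}, $\overline S$ is strictly singular. For $f\in F_n^\perp$, Lemma~\ref{lem:dual} and \eqref{eq:random} give
\[
 \|\overline E^*f\|\le\Bigl(1-\frac1r+\frac{(r+1)\,b\,2^{-n}}{\mu(A_r)}\Bigr)\|f\|.
\]
Choose $n$ so large that the factor in parentheses is less than one. Then $\overline S^*$ is bounded below on $F_n^\perp$, which has finite codimension in $X^*$. Thus $\overline S^*\in\Phi_+$ and $\overline S\in\Phi_-$, contrary to (F1).
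\end{proof}

\subsection{Nonseparable domains}
The selection argument needs separability. Without it, a more direct obstruction is available.

\begin{proposition}\label{prop:nonseparable}
Let $X$ be a nonseparable Banach space and let $M\in\sub(X)$ be separable. Then $\|q_M(I-S)\|\ge1$ for every $S\in\StrictS(X)$.
\end{proposition}
\begin{proof}
Let $X_1$ be the closed span of $\bigcup_{k\ge0}S^k(M)$. It is separable and invariant under $S$, so $S$ induces an operator $\widehat S$ on the infinite-dimensional space $X/X_1$. If the assertion fails, then
\[
 \|I-\widehat S\|=\|q_{X_1}(I-S)\|\le\|q_M(I-S)\|<1,
\]
and $\widehat S$ is invertible. In the real case, now pass to complexifications.

For $z\ne0$ the range of $zI-S$ has finite codimension, and therefore so does that of $zI-\widehat S$. Hence $zI-\widehat S\in\Phi_-$ for every $z\in\mathbb C$. Its index is constant in $z$ and is zero for large $|z|$. The essential spectrum of $\widehat S$ is then empty, which is impossible in infinite dimension.
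\end{proof}

\subsection{The exact radius and spaces with few operators}

\begin{theorem}\label{thm:main}
Let $X$ be H.I. and $W\in\sub(X)$. There is an $M\in\sub(W)$ such that $\|q_M(I-S)\|\ge1$ for all $S\in\StrictS(X)$, and
\[
 \inn(J_{\varepsilon,M})=\varepsilon,\qquad d_+(J_{\varepsilon,M})=1\qquad(0<\varepsilon\le1).
\]
In particular $\LSF(X)=\infty$.
\end{theorem}
\begin{proof}
If $X$ is nonseparable, take any separable $M\in\sub(W)$ and apply Proposition~\ref{prop:nonseparable}. Suppose that $X$ is separable. Being H.I., the space $W$ contains no copy of $\ell_1$. Rosenthal's $\ell_1$ theorem and the Bessaga--Pe\l czy\'nski selection principle give a normalized weakly null basic sequence in $W$. Proposition~\ref{prop:separable} then provides $M=M_\omega$.

By (F3), the operators admitted in \eqref{eq:formula} are exactly $E=I-S$ with $S\in\StrictS(X)$. Hence $d_+(J_{\varepsilon,M})\ge1$, and $E=I$ gives equality.
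\end{proof}

By \eqref{eq:known}, the constant is infinite on every space having a complemented H.I. subspace. The theorem also supplies the one difficult case of the next statement.

\begin{corollary}\label{cor:few}
If $\cL(X)/\StrictS(X)$ is finite-dimensional, then $\LSF(X)=\infty$.
\end{corollary}
\begin{proof}
Let $D=\cL(X)/\StrictS(X)$ and $n=\dim D$. Choose a nonzero idempotent $e\in D$ for which $\dim eDe$ is least. The only idempotents of $eDe$ are $0$ and $e$. By Fitting's lemma, each element of $eDe$ is invertible in that algebra or has $n$th power zero.

Let $T$ represent $e$. Since $T^2-T$ is strictly singular, the complex spectrum of $T$ is countable and misses some line $\operatorname{Re}z=c$ with $0<c<1$. The Riesz projection $P$ for the part to the right of this line is real if $T$ is, and it represents $e$. Its range $X_0$ is infinite-dimensional, and $\cL(X_0)/\StrictS(X_0)\cong eDe$. By \eqref{eq:known} we may replace $X$ by $X_0$. An operator invertible modulo $\StrictS(X)$ is Fredholm. So we may assume that $S^n$ is strictly singular whenever $S\in\cL(X)$ is not Fredholm.

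If $X$ is H.I., use Theorem~\ref{thm:main}. Otherwise there are $M,W\in\sub(X)$ and $\gamma>0$ with $\|q_Mw\|\ge\gamma\|w\|$ for $w\in W$. Then $\|q_M(I-R)\|\ge\gamma$ for every strictly singular $R$. Suppose that $\LSF(X)<C$, take $E$ as in \eqref{eq:approx}, and put $S=I-E$. The identity $I-S^n=E(I+S+\dots+S^{n-1})$ gives
\[
 \gamma\le\|q_M(I-S^n)\|\le nC(1+C)^n\varepsilon ,
\]
which is false for small $\varepsilon$.
\end{proof}

\section{Superprojective witnesses and classical spaces}\label{sec:super}

\subsection{Recovering a projection without lifting}

\begin{theorem}\label{thm:super}
Let $\LSF(X)<C$ and $H\in\sub(X)$. There is an infinite-codimensional subspace $Z\subset X$ such that
\begin{equation}\label{eq:onto}
 \|g\|\le C\|g|_H\|\qquad(g\in Z^\perp).
\end{equation}
If $H$ is superprojective, it contains an infinite-dimensional subspace complemented in $X$. If $H$ is uniformly superprojective with constant $K$, then $a_X(H)\le K\LSF(X)$.
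\end{theorem}
\begin{proof}
Choose $C_0$ with $\LSF(X)<C_0<C$, and take $E$ as in \eqref{eq:approx} for $H$, $C_0$ and a small $\varepsilon$. By Lemma~\ref{lem:boundary} there is $t\ge1$ with $tI-E\notin\Phi_-$. By (F2), some infinite-codimensional $Z$ satisfies $\|q_Z(tI-E)\|\le\varepsilon$. For $g\in Z^\perp$, Lemma~\ref{lem:dual} gives
\[
 \|g\|\le t\|g\|\le\|E^*g\|+\varepsilon\|g\|\le C_0(1+\varepsilon)\|g|_H\|+(C_0+1)\varepsilon\|g\|.
\]
This implies \eqref{eq:onto} when $\varepsilon$ is small enough.

By duality, $q_Z|_H$ is surjective and induces an isomorphism $U:H/(H\cap Z)\to X/Z$ with $\|U^{-1}\|\le C$. In particular $H\cap Z$ has infinite codimension in $H$. Let $R$ be a projection on $H$ of infinite rank that vanishes on $H\cap Z$, and let $\widetilde R:H/(H\cap Z)\to H$ be the induced operator. Then $P=\widetilde RU^{-1}q_Z$ maps $X$ into $R(H)$ and agrees with $R$ on $H$. It is therefore a projection onto $R(H)$, and $\|P\|\le C\|R\|$. For the last assertion let $C\downarrow\LSF(X)$.
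\end{proof}

The superprojectivity of $c_0$ and of $\ell_p$, $1<p<\infty$, is classical. We recall the argument to record the constant.

\begin{lemma}\label{lem:lp}
If $H$ is isomorphic to $c_0$, or to $\ell_p$ with $1<p<\infty$, with Banach--Mazur distance $d$, then $\LSUP(H)\le d$.
\end{lemma}
\begin{proof}
It suffices to treat the sequence space $H$ itself. Let $U\subset H$ have infinite codimension and let $0<\delta<1$. A gliding hump in $H^*$ gives $g_k\in U^\perp$ and a normalized block sequence $(u_k^*)$ with $\sum_k\|g_k-u_k^*\|\le\delta$. Choose unit vectors $u_k\in H$, supported on the same blocks, with $u_k^*(u_k)=1$. The operators $Qx=(g_k(x))_k$ and $Vy=\sum_ky_ku_k$ on $H$ satisfy $\|Q\|\le1+\delta$, $\|V\|=1$ and $\|QV-I\|\le\delta$. So $V(QV)^{-1}Q$ is a projection of infinite rank which vanishes on $U$. Its norm is at most $(1+\delta)/(1-\delta)$.
\end{proof}

\subsection{Subspaces of \texorpdfstring{$L_p$}{Lp} and spaces of continuous functions}

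\begin{corollary}\label{cor:equality}
The equality $\LSF(X)=\LUSP(X)$ holds if every $M\in\sub(X)$ contains $c_0$, and also if $X$ is a subspace of a real $L_p(\mu)$ with $1\le p<\infty$.
\end{corollary}
\begin{proof}
Fix $M\in\sub(X)$. In the first case, James' theorem shows that $M$ contains $(1+\delta)$-copies of $c_0$ for every $\delta>0$. In the second, the Krivine--Maurey theorem \cite{KM81} gives an $r\in[1,\infty)$ such that $M$ contains $(1+\delta)$-copies of $\ell_r$ for every $\delta>0$.

For $c_0$ and for $r>1$, Theorem~\ref{thm:super} and Lemma~\ref{lem:lp} give $a_X(M)\le\LSF(X)$. If $r=1$, then $p=1$. By Dor's theorem \cite{Dor75}, the copies are complemented in $L_1(\mu)$ by projections whose norms tend to one as $\delta\downarrow0$. So $a_X(M)=1\le\LSF(X)$. Take the supremum over $M$ and use \eqref{eq:known}.
\end{proof}

\begin{corollary}\label{cor:Lp}
For $1<p<2$ we have $\LSF(L_p(0,1))=\infty$.
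\end{corollary}
\begin{proof}
Take $p<r<2$ and a copy $H$ of $\ell_r$ in $L_p$. If the constant were finite, Theorem~\ref{thm:super} would give an infinite-dimensional subspace of $H$ complemented in $L_p$. Its dual would be reflexive, contain $\ell_{r'}$, and embed into $L_{p'}$, where $2<r'<p'$ are the conjugate exponents. By the Kadec--Pe\l czy\'nski theorem, an infinite-dimensional subspace of $L_{p'}$ is isomorphic to a Hilbert space or contains $\ell_{p'}$. The space $\ell_{r'}$ does neither.
\end{proof}

\begin{corollary}\label{cor:CK}
Let $L$ be an infinite compact Hausdorff space. Then $\LSF(C(L))=1$ if $L$ is scattered, and $\LSF(C(L))=\infty$ otherwise.
\end{corollary}
\begin{proof}
If $L$ is not scattered, $C(L)$ contains $C[0,1]$ and hence a copy of $\ell_2$. By the Dunford--Pettis property, no infinite-dimensional subspace of this copy is complemented. Apply Theorem~\ref{thm:super}.

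If $L$ is scattered, every $M\in\sub(C(L))$ contains $c_0$ \cite{PS59}. Moreover $C(L)$ is an Asplund space, so its dual ball is weak-star sequentially compact. By James' theorem choose $x_n\in M$ with
\[
 \max_n|a_n|\le\Bigl\|\sum_na_nx_n\Bigr\|\le(1+\delta)\max_n|a_n|.
\]
Extend the coefficient functionals to functionals $f_n$ of norm at most one, and pass to a subsequence along which $(f_n)$ converges weak-star. Then
\[
 Px=\sum_n\tfrac12(f_{2n}-f_{2n-1})(x)\,(x_{2n}-x_{2n-1})
\]
is a projection of infinite rank, with range in $M$ and norm at most $1+\delta$. Hence $\LUSP(C(L))=1$, and \eqref{eq:known} applies.
\end{proof}

\subsection{The lower semi-Fredholm side}
Let $d_-(T)$ be the distance from $T$ to the complement of $\Phi_-$. For an infinite-dimensional space $Y$, let $\Lambda_-(Y)$ be the infimum of the $C\ge1$ such that $d_-(T)\le C\inn_-(T)$ for all operators $T$ with target $Y$.

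\begin{theorem}\label{thm:lower}
For every infinite-dimensional $\mathcal L_\infty$-space $Y$ we have $\Lambda_-(Y)=\LSUP(Y)$, the value $\infty$ included. Thus the lower comparison holds exactly when $Y$ is uniformly superprojective.
\end{theorem}
\begin{proof}
If $P$ is a projection of infinite rank on $Y$ vanishing on $U$, then $T-PT\notin\Phi_-$ and $\|PT\|\le\|P\|\|q_UT\|$. This gives $\Lambda_-(Y)\le\LSUP(Y)$.

For the converse let $\Lambda_-(Y)<C_0<C$. We first claim that for every infinite-codimensional $U\subset Y$ there is an $N\in\sub(Y)$ with
\begin{equation}\label{eq:lower}
 \|y\|\le C\|q_Uy\|\qquad(y\in N).
\end{equation}
For $0<\varepsilon\le1$ consider the equivalent norm $|y|=\inf_{u\in U}(\|u\|+\varepsilon^{-1}\|y-u\|)$. The identity $(Y,|\cdot|)\to Y$ has $\inn_-\le\varepsilon$. Hence there is $E\in\cL(Y)$ with $I-E\notin\Phi_-$ and
\[
 \|Ey\|\le C_0\varepsilon|y|\le C_0\varepsilon\|y\|+C_0(1+\varepsilon)\|q_Uy\|.
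\]
Lemma~\ref{lem:boundary} and (F2) give $t\ge1$ and $N\in\sub(Y)$ with $\|(tI-E)|_N\|\le\varepsilon$. On $N$ we have $(1-\varepsilon)\|y\|\le\|Ey\|$. For small $\varepsilon$ the claim follows.

The space $Y$ has the Dunford--Pettis property, so weakly compact operators on it are strictly singular. By \eqref{eq:lower}, $Y$ has no infinite-dimensional reflexive quotient. It then contains no $\ell_1$, because a surjection $\ell_1\to\ell_2$ is $2$-summing by Grothendieck's theorem and extends to every superspace. The dual of a Dunford--Pettis space not containing $\ell_1$ has the Schur property \cite{Die80}.

Now fix an infinite-codimensional $U$ and $\delta>0$. The Josefson--Nissenzweig theorem gives a normalized weak-star null sequence in $U^\perp=(Y/U)^*$. By the Schur property and Rosenthal's theorem, a subsequence is equivalent to the basis of $\ell_1$. James' blocking argument yields $f_n\in U^\perp$ with
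\[
 \sum_n|a_n|\le\Bigl\|\sum_na_nf_n\Bigr\|\le(1+\delta)\sum_n|a_n|.
\]
These blocks have coefficients bounded in $\ell_1$, so they are still weak-star null. Thus $Qy=(f_n(y))_n$ defines a surjection $Y\to c_0$ with $\|Q\|\le1+\delta$ and $\|q_{\ker Q}y\|\le\|Qy\|$.

Apply \eqref{eq:lower} to $\ker Q$ to obtain $N\in\sub(Y)$ on which $\|y\|\le C\|Qy\|$. Since $\LUSP(c_0)=1$ \cite[Proposition 2.3]{Az26}, there is a projection $R$ on $c_0$ of infinite rank, with range in $Q(N)$ and norm at most $1+\delta$. Then $(Q|_N)^{-1}RQ$ is a projection of infinite rank on $Y$. It vanishes on $U$ and has norm at most $C(1+\delta)^2$.
\end{proof}

\section{Further questions}\label{sec:questions}
We have not decided the converse \cite[Problem 1.1]{Az26} for arbitrary domains, or the extension of Problem~\ref{prob:HI} to spaces that merely contain a subspace without uniformly subprojective subspaces. Nor have we treated general $\mathcal L_\infty$ domains. For real $L_p$ with $p>2$, Corollary~\ref{cor:equality} reduces the constant to a projection constant, which we have not computed. The proofs suggest two other questions.

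\begin{problem}
Does the inequality of Theorem A hold for every subspace $M$ of infinite dimension and codimension in an H.I. space?
\end{problem}

\begin{problem}
Can the identity of an infinite-dimensional Banach space be the strong integral of a bounded family of strictly singular endomorphisms over a probability space? Theorem~\ref{thm:bary} excludes separable H.I. spaces, while Theorem~\ref{thm:counter} represents an isomorphic embedding in this way.
\end{problem}

\section{Conclusion}
A finite comparison constant produces uniformly bounded operators that almost map into a prescribed subspace and almost fix another. On a separable H.I. space such operators are strictly singular perturbations of the identity. That property survives strong integration, whereas integration over a random subspace makes the operators small modulo a finite-dimensional space. The two conclusions are incompatible. Together with the direct argument for nonseparable spaces, this shows that every H.I. space has quotient renormings with $\inn=\varepsilon$ and $d_+=1$.

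When the prescribed subspace is superprojective, a boundary point of the essential spectrum turns the same operators into a projection. This decides whether the upper comparison holds on $L_p$ for $p<2$ and on $C(K)$, and the dual argument decides the lower comparison on $\mathcal L_\infty$ targets.

\end{document}
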